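\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dlog}{\operatorname{dlog}}
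\newcommand{\Li}{\operatorname{Li}}

\title[Mirrors of smoothed complete intersections]{Mirror symmetry for
smoothings of\\ toric Calabi--Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J33 (primary); 14J32, 14M25, 14N35, 14B07 (secondary)}
\keywords{Calabi--Yau threefolds, extremal transitions, mirror symmetry,
Minkowski decompositions, hypergeometric systems}

\begin{document}

\begin{abstract}
We construct mirrors for the smoothings of Calabi--Yau complete
intersection threefolds with isolated singularities in toric varieties,
assuming that toric divisors span the second cohomology of a crepant
resolution. Every smoothing determines a degeneration of the
Batyrev--Borisov mirror which has a projective crepant resolution with the
exchanged Hodge numbers. This proves the Hodge-number form of Morrison's
conjecture for these extremal transitions, including those which contract
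divisors. When the singularities are nodes, we also prove the genus-zero
mirror theorem for the smoothing. This applies to all $30241$ families of
Batyrev and Kreuzer. The mirror is defined by their binomial equations,
read in canonical coordinates. An example with twelve nodes shows that the
same equations read in the coefficients, as originally proposed, can give
the wrong Hodge numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Smoothing a singular toric complete intersection often produces a
Calabi--Yau threefold with no known toric description, to which the
standard mirror constructions do not apply. Write $Y\to X\rightsquigarrow V$
for an extremal transition: $Y$ is a projective crepant resolution of $X$,
and $V$ is a smoothing. Morrison \cite{Morrison} conjectured that mirror
symmetry reverses such a transition,
\begin{equation}\label{eq:morrison}
 Y\longrightarrow X\rightsquigarrow V,
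 \qquad
 V^\vee\longrightarrow X^\vee\rightsquigarrow Y^\vee .
\end{equation}
Thus a mirror of $V$ should be found by degenerating the mirror of $Y$ and
then resolving it. An explicit degeneration was proposed for nodal $X$ in
\cite{BCKS,Batyrev04,BK}. Batyrev and Kreuzer \cite{BK} applied the proposal
to $30241$ smoothable hypersurfaces, leaving open the determination of the
singular locus and the existence of a projective resolution. Wuebben
\cite{Wuebben} has since given a smoothing criterion which allows del Pezzo
cone points, and which supplies transitions that contract divisors.

We construct the right side of \eqref{eq:morrison} for complete
intersections of any codimension with arbitrary isolated toric
singularities. In the nodal case we show that its periods compute the
genus-zero Gromov--Witten invariants of $V$.

\subsection{The reversed transition}
Let $N$ be a lattice of rank $r+3$, with dual $M$. Let
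$\Delta_1,\dots,\Delta_r\subset N_\RR$ and
$\nabla_1,\dots,\nabla_r\subset M_\RR$ be dual nef partitions, so that
$\Delta=\conv\bigcup\Delta_i$ and $\nabla=\conv\bigcup\nabla_i$ are
reflexive. The set $A$ of nonzero lattice points of $\Delta$ is the disjoint
union of the sets $A_i=A\cap\Delta_i$.

Let $\Sigma$ be any projective refinement of the face fan of $\Delta$ whose
rays are generated by elements of $A$. Let $X\subset\PP_\Sigma$ be a general
complete intersection with Newton polytopes $\nabla_i$. A projective
simplicial refinement $\widehat\Sigma$ with set of rays $A$ gives a smooth
crepant resolution $Y\to X$. We assume throughout that $X$ has isolated
singularities and that $Y$ is \emph{favourable}: it is connected,
$H^1(Y,\cO_Y)=0$, and the toric divisors $D_v$, $v\in A$, span $H^2(Y;\QQ)$.

The mirror family consists of the complete intersections
\begin{equation}\label{eq:mirror}
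 Y_b^\vee=\{F_1=\dots=F_r=0\}\subset\PP^\vee,
 \qquad F_i=1-\sum_{v\in A_i}b_vy^v,\qquad b\in\CC^A.
\end{equation}
Here $\PP^\vee$ is defined by a maximal projective triangulation of
$\partial\nabla$, and $F_i$ is a section of the line bundle with polytope
$\Delta_i$. We use the volume form
$\Omega=\Res(\dlog y_1\wedge\dots\wedge\dlog y_{r+3}/F_1\cdots F_r)$, and
write $Y^\vee$ for a smooth member.

Each singular point $p$ of $X$ is the toric singularity of a polygon $Q_p$
of $\Sigma$, which we call a \emph{singular polygon}. A \emph{profile} $S$
chooses for each singular polygon a Minkowski decomposition
\[
 Q=Q_1+\dots+Q_{n_Q}
\]
into primitive segments and unimodular triangles. Every smoothing of $X$
induces a profile. Each edge $e$ of $Q$ comes from one summand $Q_{j(e)}$,
a segment contributing two edges. Orient $\partial Q$, and let $e^-(v)$ and
$e^+(v)$ be the edges entering and leaving a vertex $v$. For $\lambda$ in
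$R_Q=\CC^{n_Q}/\CC(1,\dots,1)$ define $\ell(\lambda)\in\CC^A$, supported on
the vertices of $Q$, by
\begin{equation}\label{eq:ell}
 \ell_v(\lambda)=\lambda_{j(e^-(v))}-\lambda_{j(e^+(v))}.
\end{equation}
Set
\[
 K_S=\ker\Bigl\{\sum_p\ell:\bigoplus_pR_{Q_p}\longrightarrow\CC^A\Bigr\},
\]
and let $\kappa$ be the rank of this map. Call $S$ \emph{admissible} if
$K_S$ contains a vector whose entries $\lambda_j$ are pairwise distinct at
every point $p$. Finally, let $g_Q$ be the number of interior lattice points
of $Q$, and put $g=\sum_pg_{Q_p}$.

\begin{thmletter}[the reversed transition]\label{thm:A}
For every profile $S$ there is a nonempty locally closed submanifold
$Z_S\subset\CC^A$, of codimension $g+\kappa$, with the following properties.
For $b\in Z_S$, the variety $X^\vee=Y^\vee_b$ is a Calabi--Yau threefold
with isolated canonical singularities, and:
\begin{enumerate}
\item $X^\vee$ has a projective crepant resolution if and only if $S$ is
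admissible;
\item if $X$ has a smoothing $V$ inducing $S$, then $S$ is admissible, and
every projective crepant resolution $V^\vee$ of $X^\vee$ satisfies
\[
 h^{1,1}(V^\vee)=h^{2,1}(V),\qquad h^{2,1}(V^\vee)=h^{1,1}(V).
\]
\end{enumerate}
\end{thmletter}

The singularities of $X^\vee$ are of two kinds. Some have an equation
$xx'=f_1\cdots f_n$, where the $f_j$ define distinct smooth plane curves.
The others are hyperconifold points, that is, toric quotients of a node by a
finite group. These occur only when $r\ge2$.

For nodes, admissibility is Friedman's condition \cite{Friedman}. For nodes
and anticanonical cones over smooth toric del Pezzo surfaces, it is the
condition shown in \cite[Theorem~A]{Wuebben} to be equivalent to
smoothability on $S$. For these singularities, therefore, $X$ is smoothable
on $S$ exactly when $X^\vee$ has a projective crepant resolution.

\subsection{The mirror theorem}
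Put $\LL=\{l\in\ZZ^A:\sum l_vv=0\}$ and $|l|_i=\sum_{v\in A_i}l_v$. For
$l\ge0$ set $c_l=\prod_i|l|_i!/\prod_vl_v!$, and write
$\eta(k)=1+\frac12+\dots+\frac1k$. With all sums taken in $\LL$, define
\begin{equation}\label{eq:series}
\begin{gathered}
 \varpi=\sum_{l\ge0}c_lb^l,\qquad q_v=b_v\exp(\varpi_v/\varpi),\\
 \varpi_v=-\sum_{l\ge0}c_l\,\eta(l_v)\,b^l
 -\sum_{\substack{l_v<0\\ l_w\ge0\ (w\ne v)}}
 (-1)^{l_v}\frac{(-l_v-1)!\,\prod_i|l|_i!}{\prod_{w\ne v}l_w!}\,b^l .
\end{gathered}
\end{equation}
We call the $q_v$ canonical coordinates. The mirror map of $Y$ is
\begin{equation}\label{eq:mirrormap}
 t(b)=\sum_{i=1}^r\sum_{v\in A_i}
 \Bigl(\log q_v+\frac1\varpi\sum_{l\ge0}c_l\,\eta(|l|_i)\,b^l\Bigr)D_v
 \ \in H^2(Y;\CC).
\end{equation}
For a smooth Calabi--Yau threefold $W$ with genus-zero invariants
$N_\beta$, let
\begin{gather*}
 \cF_W(t)=\frac{t^3}{6}+\sum_{\beta\ne0}N_\beta e^{t\cdot\beta},\\
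 \cP_W=\operatorname{span}_\CC\Bigl\{1,\ t_j,\ \partial_j\cF_W,\
 2\cF_W-\sum_jt_j\partial_j\cF_W\Bigr\},
\end{gather*}
where the $t_j$ are linear coordinates on $H^2(W;\CC)$.

\begin{thmletter}[mirror theorem for the smoothing]\label{thm:B}
Suppose that $X$ has only nodes and has a smoothing $V$. Then $Z_S$ is an
open subset of the locus
\begin{equation}\label{eq:qbinomial}
 q_{v_1}q_{v_3}=q_{v_2}q_{v_4}
 \qquad\text{for every singular square }v_1v_2v_3v_4.
\end{equation}
The resolutions $V^\vee$ form a complete family over $Z_S$. The map
\eqref{eq:mirrormap} takes $Z_S$ into $H^2(V;\CC)$ and gives local
coordinates on the deformation space of $V^\vee$. In these coordinates the
periods of $\Omega/\varpi$ on $V^\vee$ span exactly $\cP_V$.
\end{thmletter}

The polytopes of \cite{BK} have no lattice points in the interiors of their
two-faces, so their hypersurfaces are favourable by \cite{Batyrev94}. Thus
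all $30241$ smoothings have mirrors satisfying Theorem~\ref{thm:B}. In
particular, each of their $68$ topological types of Picard number one has a
mirror with $h^{2,1}=1$, whose normalized Picard--Fuchs operator is
$\partial_t^2\,(\cF_V''')^{-1}\,\partial_t^2$.

\subsection{An example in which the binomial equations fail}
The proposal in \cite[\S3]{BK} imposes $b_{v_1}b_{v_3}=b_{v_2}b_{v_4}$ in
place of \eqref{eq:qbinomial}. The two loci can be different.

\begin{thmletter}\label{thm:C}
In the root lattice $A_4\subset\ZZ^5$, let $\Delta$ be the convex hull of
\[
 e_i-e_j\quad(1\le i\ne j\le4),\qquad e_2-e_5,\qquad e_5-e_4.
\]
The anticanonical hypersurface $X$ for its face fan has twelve nodes and a
smoothing with $h^{1,1}=5$. Near $b=(\epsilon,\dots,\epsilon)$, for small
$\epsilon\ne0$, the mirrors satisfying the binomial equations in $b$ have
exactly ten nodes and no other singularities. Their small resolutions have
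$h^{2,1}=6$.
\end{thmletter}

Lairez \cite{Lairez} computed the Picard--Fuchs operators of $137$
one-parameter binomial families from \cite{BK}, and found operators of
order greater than the expected four. The mechanism of
Theorem~\ref{thm:C} offers an explanation, although we have not examined
those polytopes individually.

\subsection{The geometric argument}
There are two difficulties. The first is to locate all the singularities of
a special member of \eqref{eq:mirror}. We let the constant terms dominate
and follow the critical points of the Cayley polynomial $\sum p_iF_i$. A
limit point lies on a cone having at least two rays from each $\nabla_i$. A
dimension count then confines it to the locus dual to a two-face of
$\Delta$. No nondegeneracy is needed on the higher-dimensional faces.

The second difficulty is that the required singularities impose more
conditions than the codimension $g+\kappa$. We compute periods of $\Omega$
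over the links of local models. They solve a hypergeometric system, and a
solution is determined by its restriction to the coefficients on one
polygon. This identifies the relevant periods with
$\varpi\sum_v\ell_v(\lambda)\log q_v$. The conditions therefore satisfy
exactly the linear relations among the vectors $\ell(\lambda)$. The same
relations give the Weil divisors which make a resolution projective.

\subsection{Earlier constructions and the limits of the results}
Morrison \cite{Morrison} discussed transitions given by an inclusion of
reflexive polytopes, where both ends are toric. Fredrickson
\cite{Fredrickson} resolved particular degenerate mirror families.
Casta\~no-Bernard and Matessi \cite{CBM} studied the reversal for
topological conifolds constructed from affine manifolds. The role of
relations among vanishing spheres goes back to Smith, Thomas and Yau
\cite{STY}. Lau \cite{Lau} showed that a Minkowski decomposition corresponds
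to a factorization of the local mirror curve, and Davies \cite{Davies}
observed that hyperconifold points are mirror to collections of nodes.

A companion paper announced in \cite[\S1]{Wuebben} compares relations among
exceptional curves and vanishing spheres for a class of hypersurfaces. We
have not seen that paper; Proposition~\ref{prop:relations} presumably
overlaps with it. The first half of Proposition~\ref{prop:smoothing} adapts
the period argument of \cite{Wuebben}. Our use of the Frobenius method
follows \cite{GKZ,HKTY}. Theorem~\ref{thm:B} rests on the toric mirror
theorem and the transition formula of Li and Ruan \cite{LR}. The
corresponding limit of quantum cohomology was described in \cite{IX,LLW}.

We do not treat nonisolated singularities or unfavourable $Y$. When
$Y\to X$ contracts divisors, we prove the exchange of Hodge numbers but not
the enumerative statement.

Section~\ref{sec:smoothing} concerns $V$.
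Sections~\ref{sec:models} and~\ref{sec:periods} resolve the two difficulties
above. Sections~\ref{sec:reversal}--\ref{sec:example} prove
Theorems~\ref{thm:A}--\ref{thm:C}.

\section{Toric contractions and their smoothings}\label{sec:smoothing}

Homology has complex coefficients unless stated otherwise.

\subsection{Nef partitions and singular polygons}
We use the standard facts of \cite{BBcones,BBhodge}. The function
$\varphi_i(v)=-\min_{m\in\nabla_i}\langle m,v\rangle$ is convex, is linear
on the cones over the faces of $\Delta$, and restricts on $A$ to the
indicator function of $A_i$. The variety $\PP^\vee$ is simplicial and smooth
in codimension three, and
\begin{equation}\label{eq:BB}
 h^{p,q}(Y^\vee)=h^{3-p,q}(Y).
\end{equation}

For a proper face $\Theta$ of $\Delta$, let $\nabla_i^\Theta$ be the face of
$\nabla_i$ on which $\langle m,\cdot\rangle=-\varphi_i$ along $\Theta$. Call
$\Theta$ \emph{relevant} if one can choose a segment in each
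$\nabla_i^\Theta$ so that the $r$ directions are linearly independent. By
Bernstein's theorem, $X$ meets the orbit of a cell of $\Sigma$ precisely
when the smallest face containing that cell is relevant. Relevant faces have
dimension at most two. Since the singularities of $X$ are isolated, every
edge of $\Sigma$ in a relevant face is primitive.

The singular polygons are the two-cells in relevant faces other than
unimodular triangles. Such a polygon $Q\subset\Theta$ gives $k_Q$ singular
points, where $k_Q$ is the mixed volume of the $\nabla_i^\Theta$. If
$g_Q=0$, then $Q$ is a unit square. If $g_Q>0$, then $k_Q=1$. Otherwise
corresponding exceptional curves over two different points would have the
same degree on every toric divisor, while an exceptional divisor over one
point would distinguish a suitable pair. This contradicts favourability.

\begin{recollection}[{\cite[\S\S7--8]{Altmann}}]\label{rec:altmann}
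Every one-parameter smoothing of the isolated toric singularity of $Q$
arises as follows from a decomposition $Q=Q_1+\dots+Q_n$ into primitive
segments and unimodular triangles. Let $\cT$ be the toric variety of the
Cayley cone of the $Q_j$ in $\ZZ^2\oplus\ZZ^n$, and let $z_1,\dots,z_n$ be
the characters given by the last coordinates. The smoothing is pulled back
from the family
\[
 \cT_\lambda=\{z_1+\lambda_1=\dots=z_n+\lambda_n\}\subset\cT
\]
along a holomorphic arc $\lambda(\epsilon)$ with $\lambda(0)=0$, whose
entries are pairwise distinct for $\epsilon\ne0$.
\end{recollection}

A square has only one such decomposition, and every other singular polygon
gives only one point. Hence a smoothing of $X$ induces a profile.

\subsection{The relation and the Hodge numbers}
Put
\[
 \delta_S=\sum_p(g_{Q_p}+n_{Q_p}-1)=g+\kappa+\dim K_S.
\]

\begin{proposition}\label{prop:smoothing}
If a smoothing $V$ induces $S$, then $S$ is admissible, and
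\[
 h^{1,1}(V)=h^{1,1}(Y)-g-\kappa,\qquad
 h^{2,1}(V)=h^{2,1}(Y)+\dim K_S.
\]
In particular $\chi(V)=\chi(Y)-2\delta_S$.
\end{proposition}

\begin{proof}
Work first at one point, with link $L$ and Milnor fibre $\mathcal M$. Let
$w$ be the common value of the $z_j+\lambda_j$. The torus $(\CC^*)^2$ acts
on the family $\cT_\lambda$, and the invariant form
$\Omega_0=\dlog\xi_1\wedge\dlog\xi_2\wedge dw$ generates its relative
dualizing sheaf.

For a vertex $v$ of $Q$, the cycle $\partial_v=D_v\cap L$ is swept out by
the compact torus over an arc. The arc joins the axes belonging to $e^-(v)$
and $e^+(v)$. Transport $\partial_v$ equivariantly to $\partial\mathcal M$.
The locus fixed by the circle of an edge $e$ then lies in $z_{j(e)}=0$,
where $w=\lambda_{j(e)}$. For a holomorphic function $\psi$ we obtain
\begin{equation}\label{eq:Aperiod}
 \int_{\partial_v}\psi'(w)\,\Omega_0
 =\pm(2\pi i)^2\,\ell_v\bigl(\psi(\lambda_1),\dots,\psi(\lambda_n)\bigr).
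\end{equation}
The sign depends on the orientation of $Q$ but not on $v$.

Since $H^1(X,\cO_X)=0$, the smoothing has a relative volume form. Locally
it is a unit times $\Omega_0$. Averaging over the compact torus preserves
its integrals over the $\partial_v$ and replaces the unit by a unit
depending only on $w$ and $\epsilon$. A primitive $\psi$ of this function
with respect to $w$ is injective near zero. Thus \eqref{eq:Aperiod} gives at
every point a vector in $R_{Q_p}$ with distinct entries. Apply Stokes'
theorem to the part of each $D_v$ outside the singular neighbourhoods,
transported to $V$. It shows that these vectors form an element of $K_S$.
Hence $S$ is admissible.

The exceptional locus of $Y\to X$ has no odd homology and contains $g$
independent divisors. Therefore $H_4(X)$ has dimension $h^{1,1}(Y)-g$ and is
spanned by the $D_v$. There is an exact sequence
\[
 0\longrightarrow H_4(V)\longrightarrow H_4(X)
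 \longrightarrow\bigoplus_pH_3(\mathcal M_p).
\]
We claim that $\sum d_vD_v$ has zero image in $H_3(\mathcal M_p)$ exactly
when $\sum d_v\ell_v$ vanishes on $R_{Q_p}$. Necessity follows from
\eqref{eq:Aperiod} by varying $\psi$. Conversely, the condition says that
the increments of $d$ along the edges of each $Q_j$ sum to zero. There are
then functions $d_j$ on the vertices of $Q_j$ with $d_v=\sum_jd_j(v_j)$ at
every vertex $v=\sum_jv_j$ of $Q$. They define a toric divisor on $\cT$
which restricts to $\sum d_vD_v$. Its intersection with $\mathcal M_p$
bounds $\sum d_v\partial_v$. The claim follows, and gives the formula for
$h^{1,1}(V)$.

Let $n'$ be the number of triangles among the $Q_j$. Counting torus fixed
points gives $\chi(\mathcal M_p)=n'$. The Euler characteristic of the local
resolution is the normalized area of $Q$. Since $Q$ has $2n_Q+n'$ edges,
Pick's formula makes this $2g_Q+2n_Q+n'-2$. Thus
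$\chi(V)=\chi(Y)-2\delta_S$, which determines $h^{2,1}(V)$.
\end{proof}

\section{Local models and singularities of the mirror family}
\label{sec:models}

Fix a profile. For a summand $Q_j$, let $f_j$ be the sum of the monomials
at its vertices, and put $f_Q=\prod_jf_j$. Define $a^0\in\CC^A$ to be the
coefficient vector of $f_Q$ on every singular polygon $Q$, and to be $1$
elsewhere. This is consistent because distinct polygons share no lattice
points other than vertices, where the coefficients are $1$. Let
$b^Q\in\CC^A$ agree with $a^0$ on $Q$ and vanish elsewhere.

\subsection{Mixed cells}
Let $e_1,\dots,e_r$ be the basis of the second summand of $N\oplus\ZZ^r$,
and put $\tilde v=v+e_i$ for $v\in A_i$. Let $\cV\to\PP^\vee$ be the dual of
the sum of the $r$ line bundles in \eqref{eq:mirror}, with fibre coordinates
$p_i$. It is a toric variety with rays $m+e_i^*$ for $m\in\nabla_i\cap M$.
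We say that these rays have \emph{colour} $i$. The characters $\chi^{e_i}$
and $\chi^{\tilde v}$ are regular on $\cV$, and
\[
 \sum_ip_iF_i=\sum_i\chi^{e_i}-\sum_vb_v\chi^{\tilde v}.
\]
The divisor of $\chi^{e_i}$ is the sum of the toric divisors of colour $i$.
Since the line bundles are generated by their sections, these characters
define a proper map from $\cV$ to affine space. Its zero fibre is the zero
section.

A \emph{mixed cell} of a two-face $\Theta$ is a cone $\tau$ of the fan of
$\cV$ which is orthogonal to the $\tilde v$, $v\in\Theta$, and has exactly
two rays of each colour. The cones orthogonal to these $\tilde v$
triangulate the Cayley cone of the $\nabla_i^\Theta$. By the Cayley trick
and the mixed-cell formula \cite{HRS,HS}, the multiplicities of the mixed
cells add up to the mixed volume. We index local models by pairs
$\sigma=(Q,\tau)$, where $Q\subset\Theta$ is a singular polygon and $\tau$
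is a mixed cell of $\Theta$. If $\mu_\sigma$ is the multiplicity of $\tau$,
then
\begin{equation}\label{eq:mixed}
 \sum_{\sigma=(Q,\tau)}\mu_\sigma=k_Q\qquad\text{for each }Q.
\end{equation}

\begin{lemma}\label{lem:models}
Let $b$ be supported on $Q$. In the orbifold chart of $\PP^\vee$ determined
by $\tau$, and after renumbering, $Y^\vee_b$ has one of the following forms.
\begin{enumerate}
\item[(I)] If $Q\subset\Delta_1$, then $\mu_\sigma=1$, and the equations are
\[
 x_1x_1'=\sum_{v\in Q}b_v\xi^v,\qquad x_2=\dots=x_r=0,
 \qquad\xi\in(\CC^*)^2.
\]
The form $\Omega$ is a constant multiple of
$\dlog x_1\wedge\dlog\xi_1\wedge\dlog\xi_2$.
\item[(II)] Otherwise $Q$ is a square $v_1v_2v_3v_4$, and the equations are
\[
 x_1x_1'=b_{v_1}+b_{v_2}\xi,\quad x_2x_2'=b_{v_4}+b_{v_3}\xi,\quad
 x_3=\dots=x_r=0,\qquad\xi\in\CC^*.
\]
The orbifold group has order $\mu_\sigma$. It acts on $(x_1,x_1',x_2,x_2')$
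by matrices $\operatorname{diag}(\zeta,\zeta^{-1},\zeta',\zeta'^{-1})$,
freely away from the origin, and fixes the other coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\varphi_i$ is affine on $Q$ and takes the values $0$ and $1$ at its
lattice points. If $Q$ has an interior lattice point, every $\varphi_i$ is
therefore constant. A square either lies in one $\Delta_i$ or has two
opposite edges in different ones.

The ray $e_i^*$ is orthogonal to the lift of $\Theta$ exactly when $Q$
misses $A_i$. In that case it belongs to $\tau$, because it spans a cone of
the fan together with $\tau$, and $\tau$ has full dimension in the
orthogonal space. The image of $\tau$ in the fan of $\PP^\vee$ thus has two
rays of colour $i$ if $Q$ meets $A_i$, and one otherwise. The section $F_i$
is represented in the chart by $x_ix_i'F_i$ or $x_iF_i$, respectively. The
monomials from $Q$ become units. This gives the equations and the volume
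form; in (II) a power of $\xi$ has been absorbed into $x_1'$ and $x_2'$.

The monomials $x_ix_i'$ or $x_i$ define Cartier divisors on $\PP^\vee$, so
they are invariant. The remaining assertions follow from smoothness of
$\PP^\vee$ in codimension three.
\end{proof}

At $b=b^Q$, the singular points of model (I) are the points with
$x_1=x_1'=0$ over the singular points of the curve $f_Q=0$. Model (II) has
one singular point, at $\xi=-1$, which is the quotient of a node. Choose
small disjoint Milnor balls $B_\nu$ around the singular points $\nu$ of each
model, and write $L_\nu$ for their links.

\subsection{The coefficient region}
Choose an integral strictly convex support function $h$ for $\Sigma$ which
is positive on $A$. After replacing it by a multiple, there are $m_Q\in M$
such that $h+m_Q$ is nonnegative and vanishes exactly on the cone over $Q$.
We take
\begin{equation}\label{eq:region}
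 b_v=\rho^2s^{h(v)}a_v,
\end{equation}
with $a$ near $a^0$ and $s,\rho$ small and nonzero.

For $\sigma=(Q,\tau)$, let $u=\bar u+2\sum_ie_i^*$ be the sum of the ray
generators of $\tau$. Translation by the element $s^{m_Q}\rho^{\bar u}$ of
the torus preserves $\Omega$ and replaces $b$ by
\begin{equation}\label{eq:rescale}
 b^\sigma_v=a_v\,s^{h(v)+\langle m_Q,v\rangle}\rho^{\langle u,\tilde v\rangle}.
\end{equation}
All exponents are nonnegative. At $s=0$ this is the restriction of $a$ to
$Q$. Thus $b^\sigma$ is close to $b^Q$, and the translation carries the
balls of the model $\sigma$ to subsets of $\PP^\vee$, again written $B_\nu$.

\begin{lemma}\label{lem:faces}
Let $\Theta$ be relevant. For $a$ near $a^0$ and small $s\ne0$, every
singular point of the hypersurface
\[
 \sum_{v\in\Theta}a_vs^{h(v)}y^v=0
\]
in the torus of $\Theta$ is, after translation by $s^{-m_Q}$ for some
singular polygon $Q\subset\Theta$, arbitrarily close to a singular point of
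$f_Q=0$. In particular there are none if $\dim\Theta\le1$.
\end{lemma}

\begin{proof}
Take a sequence of singular points with $s\to0$ and $a\to a^0$. Scale the
vector $(s^{h(v)}y^v)_{v\in\Theta}$ to have maximum modulus one, and pass to
a limit. The logarithms of the moduli are the values of a nonpositive
concave function on $\Theta$ which is affine on each cell of $\Sigma$.

The lattice points with nonzero limit lie in a common cell. Otherwise strict
convexity of $h$ would make this function tend to $+\infty$ at their
barycentre. On the smallest cell containing them, the function is affine,
nonpositive, and bounded below at an interior point. It is therefore
bounded on that cell. The limit vector is consequently given by a point of
the torus of the cell, at which the cell polynomial with coefficients $a^0$
is singular. This is impossible for a vertex, a primitive segment or a
unimodular triangle.
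\end{proof}

\subsection{The singular locus}

\begin{proposition}\label{prop:sing}
Let $a$ range over a small compact neighbourhood of $a^0$, and fix a
sufficiently small $s\ne0$. For all sufficiently small $\rho\ne0$, the sets
$B_\nu$ are pairwise disjoint and $Y_b^\vee$ is a smooth threefold outside
them.
\end{proposition}

\begin{proof}
As $\rho\to0$, the balls for different mixed cells approach compact subsets
of different torus orbits. For a fixed mixed cell, different polygons give
balls on which the coordinates $\xi$ have different orders in $s$. In case
(I) this holds because $h$ has different slopes on the polygons. In case
(II) it holds because $h$ has different slopes on their edges in $\Delta_1$.
This proves disjointness.

Suppose that $Y_b^\vee$ is not a smooth threefold at some point. The
differentials of its equations in an orbifold chart are then dependent.
This is clear when the isotropy is trivial. Otherwise they are invariant
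covectors, and the fixed space has dimension at most $(r+3)-4<r$. Hence the
point lies under a critical point of
\[
 W=\rho^{-2}\sum_i\chi^{e_i}-\sum_va_vs^{h(v)}\chi^{\tilde v}
\]
outside the zero section of $\cV$. Differentiating along the torus gives
\begin{equation}\label{eq:critical}
 \chi^{e_i}=\rho^2\sum_{v\in A_i}a_vs^{h(v)}\chi^{\tilde v},
 \qquad \sum_va_vs^{h(v)}\chi^{\tilde v}\,v=0.
\end{equation}
Some $\chi^{\tilde v}$ is therefore nonzero. Scale the fibre so that
$\max_v|\chi^{\tilde v}|=1$.

Take a sequence of such points with $\rho\to0$ and $a$ convergent. By
properness a subsequence converges in $\cV$, to a point on the orbit of some
cone $\tau$. All $\chi^{e_i}$ vanish there by \eqref{eq:critical}. Moreover
$d\sum_i\chi^{e_i}$ vanishes there in the orbifold chart, being the limit of
$\rho^2dW$. These monomials involve disjoint sets of vanishing coordinates.
Hence $\tau$ has at least two rays of every colour.

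Let $m+\sum c_ie_i^*$ be the sum of its ray generators. Since all $c_i>0$,
the nonnegative function $m+\sum c_i\varphi_i$ is strictly convex on the
face fan of $\Delta$. It vanishes on the cone over a face $\Theta$, and the
limit of $\chi^{\tilde v}$ is nonzero exactly for $v\in\Theta$. Differences
of rays of the same colour show that $\Theta$ is relevant, and
orthogonality gives
\[
 2r\le\dim\tau\le2r+2-\dim\Theta.
\]
The second equation in \eqref{eq:critical} shows that the limit determines
a singular point of the hypersurface in Lemma~\ref{lem:faces}. Thus
$\dim\Theta=2$, and $\tau$ is a mixed cell.

In its chart we may write $\chi^{e_i}=x_ix_i'$, where $x_i'$ is a fibre
coordinate if $\Theta$ misses $A_i$. The equations
$\partial W/\partial x_i=\partial W/\partial x_i'=0$ give
$x_i,x_i'=O(\rho^2)$. The translation in \eqref{eq:rescale} divides the
coordinates $x$ by $\rho$ and by fixed powers of $s$, so they still tend to
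zero. By Lemma~\ref{lem:faces}, the coordinates $\xi$ lie close to those of
a singular point of one of the models. The subsequence therefore eventually
lies in one of the $B_\nu$.
\end{proof}

\section{Link periods and canonical coordinates}\label{sec:periods}

\subsection{The series and the toric mirror theorem}

\begin{lemma}\label{lem:converge}
If $v$ generates a ray of $\Sigma$, then $\varpi$ and $\varpi_v$ converge
absolutely at \eqref{eq:region} for $|\rho|\le1$ and small $s$. The
convergence is uniform when $a$ and $a_v^{-1}$ are bounded, and
$\varpi=1+O(s)$, $\varpi_v=O(s)$.
\end{lemma}

\begin{proof}
Let $l\in\LL\otimes\RR$ be nonzero, with $l_w\ge0$ for $w\ne v$. Adding a
linear function to $\varphi_i$ or $h$ does not change $|l|_i$ or
$\deg l=\sum l_wh(w)$. We can thereby make $\varphi_i$ nonnegative and zero
at $v$, so $|l|_i\ge0$; this part applies to every $v\in A$. We can also
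make $h$ zero at $v$ and positive on the rest of $A$, so $\deg l>0$. These
$l$ form a closed cone with its origin removed. Hence $\|l\|\le C\deg l$.
The coefficients in \eqref{eq:series} grow at most exponentially in
$\|l\|$, which proves the lemma.
\end{proof}

\begin{recollection}[\cite{Givental,CCIT}, {\cite[\S\S4--5]{Iritani}}]
\label{rec:mirror}
Near the large-radius limit of $\widehat\Sigma$, the series $\cF_Y(t(b))$
converges, and every function in $\varpi\,\cP_Y$, evaluated at $t=t(b)$, is
a period of $\Omega$ over a class in $H_3(Y_b^\vee)$.
\end{recollection}

In Iritani's formulation the cycles are the positive real locus, which is
compact in the Calabi--Yau case, and its monodromy transforms. They
correspond to toric line bundles, whose Chern characters span
$H^{\mathrm{ev}}(Y)$ by favourability and hard Lefschetz. One may reduce to
the case in which $A$ generates $N$. Passing to the sublattice generated by
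$A$ replaces $Y$ by an \'etale cover, to which its $J$-function pulls back,
and replaces the affine mirror by a free quotient.

The space $\cP_Y$ has dimension $2+2h^{1,1}(Y)$, which is $b_3(Y^\vee)$ by
\eqref{eq:BB}. Thus these are all the periods. By analytic continuation,
\begin{equation}\label{eq:detect}
 \text{a class in $H_3(Y^\vee)$ is zero if its period vanishes identically
 in $b$.}
\end{equation}

\subsection{A uniqueness lemma}
Temporarily replace the constant term of $F_i$ by a variable $b_{0i}$. Give
$b_{0i}$ the weight $e_i$ and $b_v$ the weight $\tilde v$. Put
$\partial_{0i}=-\partial/\partial b_{0i}$ and
$\partial_v=\partial/\partial b_v$. A function $\Phi$ is
\emph{hypergeometric} \cite{GKZ} if
\begin{enumerate}
\item[(H1)] a derivative $\partial^n\Phi$ depends only on the total weight
of the multi-index $n$;
\item[(H2)] $\Phi$ satisfies the Euler equations of weight $-\sum_ie_i$.
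\end{enumerate}
The period of $\Omega$ over a compact cycle in the smooth locus is
hypergeometric. Indeed, it is the integral of
$\dlog y_1\wedge\dots\wedge\dlog y_{r+3}/\prod F_i$ over a fixed tube, up to
a constant. Differentiation under the integral gives (H1), and torus
invariance and scaling of the $F_i$ give (H2).

A \emph{series along} $Q$ is a formal power series in the $b_w$,
$w\in A\setminus Q$, whose coefficients are holomorphic in the other
variables near $b_{0i}=1$, $b=b^Q$.

\begin{lemma}\label{lem:unique}
A hypergeometric series along a singular polygon $Q$ is determined by its
constant term. For $\lambda\in R_Q$ there is such a series with constant
term $\sum_v\ell_v(\lambda)\log b_v/\prod_ib_{0i}$. At $b_{0i}=1$ it equals
\begin{equation}\label{eq:Lambda}
 \Lambda_{\ell(\lambda)}=\varpi\sum_v\ell_v(\lambda)\log q_v.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the constant term of $\Phi$ is zero. If $n$ has weight $u$, let
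$\phi_u$ be the constant term of $\partial^n\Phi$. It is homogeneous of
weight $-u-\sum e_i$ in the $b_{0i}$ and the $b_v$, $v\in Q$. It vanishes
unless
\[
 u=\sum_ik_ie_i+u',\qquad u'\in\operatorname{span}\{\tilde v:v\in Q\}.
\]
Pairing with a ray of colour $i$ in a mixed cell shows that $k_i$ is a
nonnegative integer. If $u'$ lies in the cone generated by the $\tilde v$,
$v\in Q$, it is a sum of these vectors, because lattice polygons are normal.
Then $\phi_u$ is a derivative of $\phi_0=0$.

Otherwise $\alpha(u')<0$ for one of the primitive facet functionals $\alpha$
of that cone. The corresponding Euler equation is
\[
 -\alpha(u')\,\phi_u=\sum_{v\in Q}\alpha(\tilde v)\,b_v\,\phi_{u+\tilde v}.
\]
Only terms with $\alpha(\tilde v)>0$ occur. Adding such a $\tilde v$
decreases $\sum_{\alpha'}\max(0,-\alpha'(u'))$, where the sum is over all
facets. Induction gives $\phi_u=0$ for all $u$, and hence $\Phi=0$.

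For existence put $c=\ell(\lambda)$. The edges of each $Q_j$ sum to zero, so
$\sum c_v\tilde v=0$. Choose functions $P_k$, $k\in\ZZ$, with
$-P_k'=P_{k+1}$ and $P_k(x)=k!\,x^{-k-1}$ for $k\ge0$. Consider
\[
 \sum_{l\in\LL}\ \prod_iP_{|l|_i}(b_{0i})
 \prod_v\frac{\Gamma(1+\epsilon c_v)}{\Gamma(1+l_v+\epsilon c_v)}\,
 b_v^{\,l_v+\epsilon c_v}\pmod{\epsilon^2}.
\]
A term is nonzero only if $l$ has at most one negative entry, at a vertex of
$Q$. For such $l$, the proof of Lemma~\ref{lem:converge} gives $|l|_i\ge0$
and $\|l\|\le C\deg l$. The entries outside $Q$ determine $\deg l$, as one
sees by replacing $h$ with $h+m_Q$. Thus the sum is a series along $Q$. Each
term satisfies (H2), and shifting the summation in $\LL$ gives (H1). The
coefficient of $\epsilon$ has the required constant term. At $b_{0i}=1$ it
is $\sum c_v(\varpi\log b_v+\varpi_v)$.
\end{proof}

\subsection{Persistence of the local singularities}
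Fix $\sigma=(Q,\tau)$, and let $b\in\CC^A$ be near $b^Q$. In case (I), the
implicit function theorem and the Morse lemma with parameters put
$Y_b^\vee\cap B_\nu$ in the form
\[
 xx'=f_\nu(\xi;b).
\]
If $b$ is supported on $Q$, then $f_\nu=\sum_{v\in Q}b_v\xi^v$. Let
$Z_\sigma$ be the germ of the set on which every $f_\nu(\cdot\,;b)$ is a
$\delta$-constant deformation of the curve germ $f_Q=0$. We use the
following description.

\begin{recollection}[{\cite[\S4]{DH}, \cite[\S II.2.7]{GLS}}]
\label{rec:delta}
For a reduced plane curve germ with smooth branches, the $\delta$-constant
stratum in the semiuniversal base is smooth. Its normal space is
$\cO/\mathfrak c$, of dimension $\delta$, where $\mathfrak c$ is the
conductor. Over this stratum the curve is a union of deformations of its
branches.
\end{recollection}

In case (II), eliminate $\xi,x_3,\dots,x_r$. There remains an invariant
function of four variables with a unique nearby critical point. This point
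is nondegenerate and fixed by the group. Let $Z_\sigma$ be the zero set of
the critical value.

In either case put $H_\sigma=\bigoplus_\nu H_3(L_\nu)$. Transporting
$\gamma\in H_\sigma$ along the boundaries of the balls gives a period
$\Pi_\gamma(b)$, holomorphic near $b^Q$.

\begin{proposition}\label{prop:local}
There is an injective linear map $\gamma_\sigma:R_Q\to H_\sigma$ with the
following properties.
\begin{enumerate}
\item $\Pi_{\gamma_\sigma(\lambda)}=\Lambda_{\ell(\lambda)}$.
\item Its image consists of the $\gamma$ for which
$\partial\Pi_\gamma/\partial b_v$ vanishes at $b^Q$ for every interior
lattice point $v$ of $Q$.
\item $Z_\sigma$ is smooth. It is defined by the $\Lambda_{\ell(\lambda)}$
and $g_Q$ further functions, whose differentials with respect to the interior
coefficients are independent at $b^Q$.
\end{enumerate}
In case (I), up to a common nonzero constant, $\gamma_\sigma(\lambda)$ is the
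boundary of the divisor $\sum_j\lambda_j\{x_1=f_j=0\}$.
\end{proposition}

\begin{proof}
In case (II), $g_Q=0$, and $H_\sigma$ is spanned by a class homologous to the
vanishing cycle. Its period is a unit times the critical value. By (H2), its
constant term along $Q$ is $\phi(z)/\prod b_{0i}$, where
$z=b_{v_1}b_{v_3}/b_{v_2}b_{v_4}$. The equation
$\partial_{v_1}\partial_{v_3}=\partial_{v_2}\partial_{v_4}$ gives
$(1-z)(z\partial_z)^2\phi=0$. Since $\phi$ has a simple zero at $z=1$, it is
a nonzero multiple of $\log z$. Lemma~\ref{lem:unique} gives all the
assertions.

In case (I), let $C_j=\{f_j=0\}$ and $C=\bigcup_jC_j$. The closure of $C$ in
the toric surface of $Q$ has arithmetic genus $g_Q$ and smooth rational
components. It meets each boundary divisor once, transversely. Hence
\[
 \mathcal N=\bigoplus_\nu\cO_{C,\nu}/\mathfrak c_\nu
 \qquad\text{has dimension}\qquad g_Q+n_Q-1.
\]
Let $\gamma_{j\nu}$ be the boundary in $L_\nu$ of $\{x_1=f_j=0\}$, for
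$\nu\in C_j$. These classes span $H_3(L_\nu)$, with the single relation
$\sum_j\gamma_{j\nu}=0$.

First let $b$ be supported on $Q$. Put $f=\sum b_v\xi^v$ and
$\omega=\Res(\dlog\xi_1\wedge\dlog\xi_2/f)$. The transported cycle
$\gamma_{j\nu}$ is swept out by the circle acting on $(x_1,x_1')$, over a
disc in the $\xi$-torus. The boundary of the disc is a loop on $f=0$ which
deforms a small loop about $\nu$ on $C_j$. The period is a constant times
the integral of $\dlog\xi_1\wedge\dlog\xi_2$ over this disc. Varying its
boundary gives
\begin{equation}\label{eq:variation}
 \frac{\partial\Pi_{\gamma_{j\nu}}}{\partial b_v}
 =c\oint_{j,\nu}\xi^v\omega,
\end{equation}
where $c\ne0$ is independent of $j$, $\nu$ and $v$.

At the puncture belonging to an edge from $v'$ to $v''$, the residue of
$\xi^v\omega$ is $1/b_{v''}$ for $v=v''$, is $-1/b_{v'}$ for $v=v'$, and is
zero otherwise, up to one common sign. Apply the residue theorem on the part
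of $f=0$ which is close to $C_j$ and outside the balls. Multiplying by
$\lambda_j$ and summing gives
\[
 d\sum_{j,\nu}\lambda_j\Pi_{\gamma_{j\nu}}
 =c'\,d\sum_v\ell_v(\lambda)\log b_v,\qquad c'\ne0.
\]
Both sums vanish at $b^Q$: the cycles lie in complex surfaces there, and
the vertex coefficients are $1$. Define
$\gamma_\sigma(\lambda)=c'^{-1}\sum\lambda_j\gamma_{j\nu}$.
Lemma~\ref{lem:unique} proves (1). Since $\ell$ is injective, so is
$\gamma_\sigma$.

At $b^Q$, formula \eqref{eq:variation} associates to $\gamma$ a combination
of residues on the branches of $C$. These vanish on the conductor, and so
define a map $H_\sigma\to\mathcal N^*$. It is injective, because local
sections of the dualizing sheaf realize every system of residues with sum
zero.

The polynomials $\phi$ supported in the interior of $Q$ also inject into
$\mathcal N$. Indeed, if $\phi$ lies in every conductor, then $\phi\omega$ is
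holomorphic on each complete rational component. Thus $f_Q$ divides $\phi$,
and comparison of Newton polygons gives $\phi=0$. The annihilator of these
polynomials in $\mathcal N^*$ has dimension $n_Q-1$. It contains the image
of $\gamma_\sigma$, and hence equals it. This proves (2).

No nonzero element of that image annihilates the vertex monomials. The
polynomials supported on $Q$ therefore surject onto $\mathcal N$. By
Recollection~\ref{rec:delta}, $Z_\sigma$ is smooth with conormal space
$\mathcal N^*$. Over $Z_\sigma$ the branches persist, so each
$\gamma_{j\nu}$ still lies in a complex surface and has zero period. Thus
the $\Lambda_{\ell(\lambda)}$ vanish on $Z_\sigma$. Their differentials span
the annihilator of the interior coefficients in $\mathcal N^*$. Completing
them to a system of equations proves (3).
\end{proof}

\section{The reversed transition}\label{sec:reversal}

\subsection{Simultaneous degeneration}
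Consider the conditions $b^\sigma\in Z_\sigma$ for all $\sigma$, as equations
in $(a,s,\rho)$ near $(a^0,0,0)$. The series \eqref{eq:Lambda} is invariant
under torus translation. By Lemma~\ref{lem:converge},
\[
 \Lambda_{\ell(\lambda)}(b^\sigma)=\Lambda_{\ell(\lambda)}(b)
 =\sum_v\ell_v(\lambda)\log a_v+O(s).
\]
It depends linearly on the vector $\ell(\lambda)\in\CC^A$ and not otherwise
on $\sigma$. By Proposition~\ref{prop:local}(3), the conditions reduce to
$\kappa$ equations of this form and $g$ further equations. Their
differentials in $a$ are independent at $(a^0,0,0)$. The first $\kappa$
involve only vertex coefficients, and the other $g$ are independent on the
interior coefficients.

The implicit function theorem gives a nonempty manifold of solutions $a$
for all small $s$ and $\rho$. Fix a small $s\ne0$ and then a small
$\rho\ne0$, as in Proposition~\ref{prop:sing}. Define $Z_S$ to be the
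resulting manifold of coefficients \eqref{eq:region}. Its codimension is
$g+\kappa$.

For $b\in Z_S$, the singularities of $X^\vee=Y^\vee_b$ lie in the balls
$B_\nu$ and are of the two kinds stated in the introduction. They are
isolated and canonical. Adjunction gives
$\omega_{X^\vee}\cong\cO_{X^\vee}$. The numbers $h^i(\cO)$ are constant in a
flat projective family with rational singularities, so $X^\vee$ is connected
and $h^1(\cO_{X^\vee})=h^2(\cO_{X^\vee})=0$.

\subsection{Relations and Weil divisors}
Take a smooth member $Y^\vee$ close to $X^\vee$, and put
\[
 K^\vee=\ker\Bigl\{\bigoplus_\sigma H_\sigma\longrightarrow
 H_3(Y^\vee)\Bigr\}.
\]

\begin{proposition}\label{prop:relations}
The maps $\gamma_\sigma$ identify $K^\vee$ with the space of tuples
$(\lambda_\sigma)$ satisfying $\sum_\sigma\ell(\lambda_\sigma)=0$. There is
an exact sequence
\[
 0\longrightarrow H_4(Y^\vee)\longrightarrow H_4(X^\vee)
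 \longrightarrow K^\vee\longrightarrow0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:detect}, a tuple of link classes lies in $K^\vee$ exactly when
the sum of its periods vanishes identically in $(a,s,\rho)$. Set $s=0$ and
differentiate with respect to the interior coefficients. Each such
coefficient belongs to only one $\sigma$, by \eqref{eq:mixed} and the
equality $k_Q=1$. Proposition~\ref{prop:local}(2) shows that the tuple has
the form $(\gamma_\sigma(\lambda_\sigma))$. Its total period is then
$\Lambda_{\sum\ell(\lambda_\sigma)}$, which vanishes identically exactly when
$\sum\ell(\lambda_\sigma)=0$.

Let $U$ be the common exterior of the balls in $X^\vee$ and $Y^\vee$. Every
link class bounds in $X^\vee\cap B_\nu$. In case (I) it bounds a combination
of the persisting divisors, and in case (II) this set is contractible. Since
a Stein threefold has no $H_4$, we obtain
$H_4(X^\vee)\cong H_4(U,\partial U)$.

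The Milnor fibres $Y^\vee\cap B_\nu$ have $H^2=0$, so $H_3(L_\nu)$ injects
into their third homology. The sequence of the pair consisting of $Y^\vee$
and these fibres now shows that
$H_4(U,\partial U)\to H_3(\partial U)$ has kernel $H_4(Y^\vee)$ and image
$K^\vee$.
\end{proof}

\subsection{Projective resolutions and their Hodge numbers}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Because $X^\vee$ has isolated rational singularities and
$H^2(\cO_{X^\vee})=0$, Weil divisors span $H_4(X^\vee;\QQ)$. Moreover the
class of a divisor on a link determines its local class up to torsion; see
\cite[\S3]{NS}.

At a point $xx'=f_1\cdots f_n$, let $D$ have local class
$\sum\lambda_j\{x=f_j=0\}$. The small modification
$\Proj\bigoplus_{m\ge0}\cO(mD)$ is pulled back from the corresponding toric
modification of $xx'=z_1\cdots z_n$. It is covered by charts
\[
 xx'=\prod_{\lambda_j=c}f_j,
\]
one for each value $c$. It is therefore smooth exactly when the $\lambda_j$
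are distinct. Every projective crepant resolution of this terminal point is
small, and arises in this way from an ample divisor.

In model (I), any two curves $C_j$ meet, since two summands of $Q$ cannot be
parallel segments. The corresponding branches continue to meet in $X^\vee$.
Model (II) with $\mu_\sigma=1$ is a node. When $\mu_\sigma>1$, the
singularity is toric, with polygon a parallelogram of normalized area
$2\mu_\sigma$ having $\mu_\sigma-1$ interior points. Star subdivision at
these points resolves it, and also resolves either small modification of it.
There is a relatively ample divisor supported on the new exceptional
divisors, so these subdivisions preserve global projectivity.

It follows that $X^\vee$ has a projective crepant resolution exactly when
$K^\vee$ contains a rational vector whose $\lambda_\sigma$ has distinct
entries whenever $\mu_\sigma=1$. Rationality is immaterial, because the
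condition is to avoid finitely many linear subspaces of $K^\vee$.

We compare this condition with admissibility. If $k_Q=1$, there is one point
$p$ and one pair $\sigma$, with $\mu_\sigma=1$, and the conditions agree. If
$k_Q\ge2$, then $R_Q$ is a line, and the $k_Q$ nodes can be given nonzero
coefficients with any prescribed sum. On the mirror side the same is true if
there are at least two pairs $\sigma$. If there is only one, then
$\mu_\sigma=k_Q>1$ and no condition is imposed. This proves (1).

For (2), admissibility is Proposition~\ref{prop:smoothing}. The resolution
has $\sum(\mu_\sigma-1)$ exceptional divisors, and its exceptional locus has
no third homology. Proposition~\ref{prop:relations} and \eqref{eq:mixed}
give $\dim K^\vee+\sum(\mu_\sigma-1)=\dim K_S$. Therefore
\[
 h^{1,1}(V^\vee)=h^{1,1}(Y^\vee)+\dim K_S=h^{2,1}(V),
\]
by \eqref{eq:BB} and Proposition~\ref{prop:smoothing}.

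A point $xx'=f_1\cdots f_n$ whose curve has invariant $\delta$ has Milnor
number $2\delta-n+1$. Its small resolution has Euler characteristic $n$.
Replacing the Milnor fibre by the resolution thus adds $2\delta$ to the Euler
characteristic. In each model (I) these invariants sum to $g_Q+n_Q-1$. A
model (II) adds $2\mu_\sigma$. Hence
\[
 \chi(V^\vee)=\chi(Y^\vee)+2\delta_S=-\chi(V),
\]
which proves the second equality of Hodge numbers.
\end{proof}

\section{The mirror theorem}\label{sec:mirrorthm}

Assume now that $X$ has only nodes and has a smoothing $V$. The exceptional
curve $C_p\subset Y$ over a square has intersection numbers
$\pm(1,-1,1,-1)$ with the divisors at its vertices and zero with the other
$D_v$. The space $H^2(V)$, with its cubic form, is the subspace of $H^2(Y)$
orthogonal to all the $C_p$. Put $H=\sum h(v)D_v$, the pullback of an ample
class on $X$. Since $Y\to X$ is small, $D_v$ meets $Y$ only if $v$ generates
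a ray of $\Sigma$.

\begin{recollection}[{\cite[Theorems~A and~B]{LR}, \cite{Voisin}}]
\label{rec:LR}
If $H\cdot\beta>0$, the invariant $N_\beta$ is the same on all projective
small resolutions of $X$. The invariant of $V$ in a nonzero class is the sum
of the $N_\beta$ over the classes $\beta$ mapping to it. The classes with
$H\cdot\beta=0$ contribute $\sum_p\Li_3(e^{t\cdot C_p})$ to $\cF_Y$.
\end{recollection}

Write
\begin{equation}\label{eq:split}
 \cF_Y=\frac{t^3}6+\sum_p\Li_3(e^{t\cdot C_p})+\cF^+.
\end{equation}
The restriction of $t^3/6+\cF^+$ to $H^2(V)$ is $\cF_V$.

\begin{lemma}\label{lem:Fplus}
Let $a$ range over a compact subset of $(\CC^*)^A$, and let $0<|\rho|\le1$.
For small $s$, the series $\cF^+$ converges on a neighbourhood of the points
$t(b)$.
\end{lemma}

\begin{proof}
If $D$ is a divisor with $D\cdot C_p\ne0$ for every $p$, then
$\Proj_X\bigoplus\cO(mD)$ is a projective small resolution on which
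$H+\epsilon D$ is ample for small $\epsilon>0$. By
Recollection~\ref{rec:LR}, every class occurring in $\cF^+$ is effective on
this resolution, so $(H+\epsilon D)\cdot\beta>0$. Let $D$ run over a basis
of such divisors and its negative. We obtain
$\|\beta\|\le C\,H\cdot\beta$.

Convergence in Recollection~\ref{rec:mirror} bounds $|N_\beta|$
exponentially in $\|\beta\|$, and hence in $H\cdot\beta$. By
Lemma~\ref{lem:converge}, whose proof also covers the remaining series in
\eqref{eq:mirrormap},
\begin{equation}\label{eq:tasymp}
 t(b)=H\log s+2\log\rho\sum_vD_v+\sum_vD_v\log a_v+O(s).
\end{equation}
Since $\sum_vD_v$ is nef, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $g=0$, so the equations of $Z_S$ are \eqref{eq:qbinomial}. They are
equivalent to $t(b)\cdot C_p=0$ for all $p$. By \eqref{eq:tasymp} and
favourability, $t$ is a submersion to $H^2(Y)$ for small $s$. It restricts to
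a submersion $Z_S\to H^2(V)$. The singularities of $X^\vee$ are locally
trivial over $Z_S$. After shrinking $Z_S$, a projective resolution of one
fibre therefore extends to a smooth family. Its fibres remain projective
because $h^{2,0}=0$.

Choose a relatively compact connected open subset of $(\CC^*)^A$ containing
$a^0=(1,\dots,1)$ and a point close to the large-radius limit of
$\widehat\Sigma$. Multiplication by $\rho^2s^h$ keeps the latter point in
that region, since $h$ and $\sum\varphi_i$ are convex. We may take $s$ small
enough for Lemma~\ref{lem:Fplus} to hold on this set. Analytic continuation
in $a$ shows that, near $Z_S$, the periods of $\Omega/\varpi$ on the smooth
members span $\cP_Y$, with $\cF_Y$ given by \eqref{eq:split}.

We determine which of these functions are single-valued near $Z_S$. The
function $\Li_3(e^x)+\frac12x^2\log x$ is holomorphic near $x=0$. Hence
$2\cF_Y-\sum t_j\partial_j\cF_Y$ is holomorphic there. For $D\in H^2(Y)$,
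the multivalued part of $\partial_D\cF_Y$ is
\[
 -\sum_p(D\cdot C_p)(t\cdot C_p)\log(t\cdot C_p).
\]
Around a small circle on a general line through a point of $H^2(V)$, every
$t\cdot C_p$ winds once. Single-valuedness therefore forces
$\sum_p(D\cdot C_p)\,C_p=0$. Pairing with $\overline D$ gives
$D\cdot C_p=0$ for all $p$. The single-valued functions are consequently
spanned by
\begin{equation}\label{eq:invariant}
 1,\qquad t_j,\qquad\partial_D\cF_Y\quad(D\in H^2(V)),\qquad
 2\cF_Y-\sum_jt_j\partial_j\cF_Y.
\end{equation}
They form a subspace of codimension $\kappa$ in $\cP_Y$.

Periods over cycles in the exterior $U$ are single-valued. The image of
$H_3(U)$ in $H_3(Y^\vee)$ is the orthogonal complement of the vanishing
cycles. It too has codimension $\kappa$, by
Proposition~\ref{prop:relations}. Its periods therefore span exactly
\eqref{eq:invariant}. The map $H_3(U)\to H_3(V^\vee)$ is surjective, since
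the exceptional locus has no third cohomology. Thus the periods on $V^\vee$
are the restrictions of \eqref{eq:invariant} to $Z_S$. The trilogarithms
contribute only a constant to these restrictions, and
Recollection~\ref{rec:LR} identifies their span with $\cP_V$.

Finally, the coordinates of $t$ on $H^2(V)$ are ratios of periods of
$V^\vee$. The submersion $t$ therefore factors through the deformation space
of $V^\vee$. This space is smooth of dimension
$h^{2,1}(V^\vee)=h^{1,1}(V)$. Hence $t$ gives coordinates on it, and the
family is complete.
\end{proof}

\section{The Batyrev--Kreuzer equations}\label{sec:example}

Let $r=1$ and let $\Sigma$ be the face fan. The region \eqref{eq:region}
then has the form $b=\epsilon a$. For a square face $Q$, the number $k_Q$ is
the lattice length of its dual edge. In the chart of a mixed cell, before
rescaling, the mirror has equation
\begin{equation}\label{eq:BKchart}
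 xx'=\epsilon\bigl(f(\xi)+xP(\xi)+x'P'(\xi)+O(|x|^2+|x'|^2)\bigr),
 \qquad f=\sum_{v\in Q}a_v\xi^v.
\end{equation}
When $k_Q=1$, the polynomials $P$ and $P'$ collect the monomials at lattice
distance one from $Q$ in the two facets containing it. These linear terms
are absent from the local equation used in \cite[\S3]{BK}.

\begin{lemma}\label{lem:BK}
Suppose that $a_{v_1}a_{v_3}=a_{v_2}a_{v_4}$, let $\nu$ be the node of
$f=0$, and let $\epsilon\ne0$ be small. If $k_Q\ge2$, the mirror has a node
in each of the $k_Q$ balls belonging to $Q$. If $k_Q=1$ and
$P(\nu)P'(\nu)\ne0$, it is smooth in the ball belonging to $Q$.
\end{lemma}

\begin{proof}
If $k_Q\ge2$, one of the two rays, say the ray of $x$, is interior to the
dual edge. Every monomial outside $Q$ is then divisible by $x$. The critical
point of \eqref{eq:BKchart} with respect to $(x,x')$ lies on $x=0$, and the
curve obtained by eliminating these variables is exactly $f=0$.

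In general the critical point is
$(x,x')=\epsilon(P',P)+O(\epsilon^2)$, and the curve is
\[
 f+\epsilon PP'+O(\epsilon^2)=0.
\]
The critical value of its left side near $\nu$ is
$\epsilon P(\nu)P'(\nu)+O(\epsilon^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The twelve roots $e_i-e_j$, $i,j\le4$, span a cuboctahedron. Its facets are
cut out by $u=1$, where $u\in\{0,1\}^4$ is nonconstant. Extend $u$ by
$u_5=u_2-1$ or by $u_5=u_4+1$. Each extension equals $1$ at one of the two
additional vertices and is nonpositive at the other. Thus $\Delta$ is a
reflexive bipyramid over the cuboctahedron. The edge dual to the two-face
defined by $u$ has length $2-u_2+u_4$.

As a subpolytope of the root polytope of $A_4$, it has no lattice points
other than its fourteen vertices and the origin. Hence $Y$ is favourable and
$h^{1,1}(Y)=10$. The singular polygons are the six squares of the
cuboctahedron. Writing $[ij]$ for the basis vector of $\CC^A$ at $e_i-e_j$,
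their data are
\[
\begin{array}{c|c|c}
 u&\text{relation vector}&k_Q\\ \hline
 1100&[13]+[24]-[14]-[23]&1\\
 0110&[21]+[34]-[24]-[31]&1\\
 1010&[14]+[32]-[12]-[34]&2\\
 0101&[23]+[41]-[21]-[43]&2\\
 1001&[12]+[43]-[13]-[42]&3\\
 0011&[31]+[42]-[32]-[41]&3
\end{array}
\]
The six vectors sum to zero. This is their only relation, because every
basis vector occurs in exactly two rows and these incidences connect all the
rows. Thus $\kappa=5$, and the twelve exceptional curves satisfy a relation
with all coefficients nonzero. By \cite{Friedman}, or
\cite[Theorem~A]{Wuebben}, $X$ has a smoothing.
Proposition~\ref{prop:smoothing} gives $h^{1,1}(V)=5$.

For each of the first two squares, the adjacent facets are pyramids whose
apexes are at distance one. The polynomials $P$ and $P'$ are therefore
nonzero monomials. By Lemma~\ref{lem:BK} and Proposition~\ref{prop:sing},
the binomial family has exactly $2+2+3+3=10$ nodes and no other
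singularities. The last four relation vectors are independent, so the
vanishing cycles span a space of dimension four by
Proposition~\ref{prop:relations}. A small resolution consequently has
$h^{2,1}=10-4=6$.
\end{proof}

On the locus \eqref{eq:qbinomial}, the mirror of this example has all twelve
nodes, and its projective small resolutions have $h^{2,1}=5$.

\begin{thebibliography}{99}

\bibitem{Altmann} K.~Altmann, \emph{The versal deformation of an isolated
toric Gorenstein singularity}, Invent. Math. \textbf{128} (1997), 443--479.

\bibitem{Batyrev94} V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for
Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3}
(1994), 493--535.

\bibitem{Batyrev04} V.~Batyrev, \emph{Toric degenerations of Fano varieties
and constructing mirror manifolds}, The Fano Conference, Univ. Torino, 2004,
109--122.

\bibitem{BBcones} V.~Batyrev and L.~Borisov, \emph{Dual cones and mirror
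symmetry for generalized Calabi--Yau manifolds}, Mirror Symmetry II, Amer.
Math. Soc., 1997, 71--86.

\bibitem{BBhodge} V.~Batyrev and L.~Borisov, \emph{Mirror duality and
string-theoretic Hodge numbers}, Invent. Math. \textbf{126} (1996), 183--203.

\bibitem{BCKS} V.~Batyrev, I.~Ciocan-Fontanine, B.~Kim and D.~van Straten,
\emph{Conifold transitions and mirror symmetry for Calabi--Yau complete
intersections in Grassmannians}, Nuclear Phys. B \textbf{514} (1998),
640--666.

\bibitem{BK} V.~Batyrev and M.~Kreuzer, \emph{Constructing new Calabi--Yau
$3$-folds and their mirrors via conifold transitions}, Adv. Theor. Math.
Phys. \textbf{14} (2010), 879--898.

\bibitem{CBM} R.~Casta\~no-Bernard and D.~Matessi, \emph{Conifold transitions
via affine geometry and mirror symmetry}, Geom. Topol. \textbf{18} (2014),
1769--1863.

\bibitem{CCIT} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{A
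mirror theorem for toric stacks}, Compos. Math. \textbf{151} (2015),
1878--1912.

\bibitem{Davies} R.~Davies, \emph{Classification and properties of
hyperconifold singularities and transitions}, arXiv:1309.6778.

\bibitem{DH} S.~Diaz and J.~Harris, \emph{Ideals associated to deformations
of singular plane curves}, Trans. Amer. Math. Soc. \textbf{309} (1988),
433--468.

\bibitem{Fredrickson} K.~Fredrickson, \emph{Resolution of degenerate mirror
families via toric morphisms}, arXiv:1308.0778.

\bibitem{Friedman} R.~Friedman, \emph{Simultaneous resolution of threefold
double points}, Math. Ann. \textbf{274} (1986), 671--689.

\bibitem{GKZ} I.~Gelfand, M.~Kapranov and A.~Zelevinsky,
\emph{Hypergeometric functions and toral manifolds}, Funct. Anal. Appl.
\textbf{23} (1989), 94--106.

\bibitem{Givental} A.~Givental, \emph{A mirror theorem for toric complete
intersections}, Progr. Math. \textbf{160}, Birkh\"auser, 1998, 141--175.

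\bibitem{GLS} G.-M.~Greuel, C.~Lossen and E.~Shustin, \emph{Introduction to
Singularities and Deformations}, Springer, 2007.

\bibitem{HKTY} S.~Hosono, A.~Klemm, S.~Theisen and S.-T.~Yau, \emph{Mirror
symmetry, mirror map and applications to Calabi--Yau hypersurfaces}, Comm.
Math. Phys. \textbf{167} (1995), 301--350.

\bibitem{HRS} B.~Huber, J.~Rambau and F.~Santos, \emph{The Cayley trick,
lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings},
J. Eur. Math. Soc. \textbf{2} (2000), 179--198.

\bibitem{HS} B.~Huber and B.~Sturmfels, \emph{A polyhedral method for solving
sparse polynomial systems}, Math. Comp. \textbf{64} (1995), 1541--1555.

\bibitem{Iritani} H.~Iritani, \emph{Quantum cohomology and periods}, Ann.
Inst. Fourier \textbf{61} (2011), 2909--2958.

\bibitem{IX} H.~Iritani and J.~Xiao, \emph{Extremal transition and quantum
cohomology: examples of toric degeneration}, Kyoto J. Math. \textbf{56}
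(2016), 873--905.

\bibitem{Lairez} P.~Lairez, \emph{Computing periods of rational integrals},
Math. Comp. \textbf{85} (2016), 1719--1752.

\bibitem{Lau} S.-C.~Lau, \emph{Open Gromov--Witten invariants and SYZ under
local conifold transitions}, J. Lond. Math. Soc. \textbf{90} (2014),
413--435.

\bibitem{LLW} Y.-P.~Lee, H.-W.~Lin and C.-L.~Wang, \emph{Towards $A+B$ theory
in conifold transitions for Calabi--Yau threefolds}, J. Differential Geom.
\textbf{110} (2018), 495--541.

\bibitem{LR} A.-M.~Li and Y.~Ruan, \emph{Symplectic surgery and
Gromov--Witten invariants of Calabi--Yau $3$-folds}, Invent. Math.
\textbf{145} (2001), 151--218.

\bibitem{Morrison} D.~Morrison, \emph{Through the looking glass}, Mirror
Symmetry III, Amer. Math. Soc., 1999, 263--277.

\bibitem{NS} Y.~Namikawa and J.~Steenbrink, \emph{Global smoothing of
Calabi--Yau threefolds}, Invent. Math. \textbf{122} (1995), 403--419.

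\bibitem{STY} I.~Smith, R.~Thomas and S.-T.~Yau, \emph{Symplectic conifold
transitions}, J. Differential Geom. \textbf{62} (2002), 209--242.

\bibitem{Voisin} C.~Voisin, \emph{A mathematical proof of a formula of
Aspinwall and Morrison}, Compositio Math. \textbf{104} (1996), 135--151.

\bibitem{Wuebben} B.~J.~Wuebben, \emph{Smoothing Calabi--Yau threefolds with
nodes and del Pezzo cone points}, arXiv:2610.35915.

\end{thebibliography}

\end{document}
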